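\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\Cl}{\mathbf{C}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Leb}{\mathcal{L}^d}
\newcommand{\I}{\mathcal{I}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Chee}{\widehat{\Phi}_n}
\newcommand{\hW}{\widehat{W}}
\newcommand{\ob}{\partial^\omega}
\newcommand{\e}{\epsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Isoperimetry in supercritical bond percolation\\ via stationary flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gold's theorem that the isoperimetric subgraphs of the supercritical percolation cluster in a large box converge almost surely to a Wulff crystal, and of the resulting asymptotics for the modified Cheeger constant. Every point of the unit Wulff crystal is the mean of a stationary flow on the cluster, so the sharp lower bound on open edge boundaries is a summation by parts. Compactness comes from counting crossings of thin planar ribbons. The only percolation estimate we import is local uniqueness in a box.
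\end{abstract}

\maketitle

\section{\textbf{Introduction and results}}

\subsection{Motivation}
Consider bond percolation on $\Z^d$ with $p>p_c(d)$. Let $\Cl_\infty$ be the unique infinite open cluster, let $\theta:=\prob(0\in\Cl_\infty)$, and put $\Cl_n:=\Cl_\infty\cap[-n,n]^d$. We identify subgraphs with their vertex sets, and write $\ob H$ for the set of open edges with exactly one endpoint in $H$.

The Cheeger constant of the giant component of $\Cl_n$ is of order $1/n$, and Benjamini conjectured that $n$ times this constant converges. Biskup, Louidor, Procaccia and Rosenthal \cite{BLPR} for $d=2$, and Gold \cite{Gold} for $d\ge3$, proved this for the \emph{modified Cheeger constant}
\begin{equation}\label{eq:chee}
\Chee:=\min\left\{\frac{|\ob H|}{|H|}: H\subset\Cl_n,\ 0<|H|\le\frac{|\Cl_n|}{d!}\right\}.
\end{equation}
They did so by finding the asymptotic shape of the minimizers. Our purpose is to give a much shorter proof of Gold's results.

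\subsection{Results}\label{sec:results}
We first recall the limit shape. Given a unit vector $v$, let $Q$ be a closed cube of side $2$, centered at the origin, with two faces normal to $v$. Let $Q_n:=nQ\cap\Z^d$, and let $\partial_*Q_n$ be the set of vertices of $Q_n$ with a neighbor outside $Q_n$. Let $\X_n(v)$ be the least number of open edges in an edge set separating, within $Q_n$, the two \emph{hemispheres} $\{x\in\partial_*Q_n:\pm x\cdot v>0\}$. The limit
\begin{equation}\label{eq:flowconst}
\beta_{p,d}(v):=\lim_{n\to\infty}\frac{\E\,\X_n(v)}{(2n)^{d-1}}
\end{equation}
exists, does not depend on the choice of $Q$, and extends by homogeneity to a norm. The \emph{unit Wulff crystal} is
\[
\hW:=\{\xi\in\R^d:\xi\cdot v\le\beta_{p,d}(v)\text{ for all }v\}.
\]
The \emph{Wulff crystal} $W=W_{p,d}$ is the dilate of $\hW$ with Lebesgue measure $\Leb(W)=2^d/d!$. It is a deterministic convex subset of $[-1,1]^d$. All of these facts are reproved below.

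Let $\mathcal G_n$ be the collection of minimizers in \eqref{eq:chee}. For $d\ge3$, the following are the two main theorems of \cite{Gold}.

\begin{thm}\label{thm:shape}
Let $d\ge2$ and $p>p_c(d)$. Almost surely,
\[
\max_{G_n\in\mathcal G_n}\ \inf_{x\in\R^d}\ n^{-d}\big\|\1_{G_n}-\1_{\Cl_n\cap(x+nW)}\big\|_{\ell^1}\xrightarrow[n\to\infty]{}0.
\]
\end{thm}

The \emph{surface energy} of a Borel set $F\subset\R^d$ is
\begin{equation}\label{eq:energy}
\I(F):=\sup\left\{\int_F\dv\zeta:\ \zeta\in C_c^\infty(\R^d,\hW)\right\}.
\end{equation}
For a convex body with outer normal $\nu$, it equals $\int_{\partial F}\beta_{p,d}(\nu)\,d\mathcal H^{d-1}$; see \cite[Proposition 14.3]{Cerf}.

\begin{thm}\label{thm:chee}
Let $d\ge2$ and $p>p_c(d)$. Almost surely,
\[
\lim_{n\to\infty}n\,\Chee=\frac{\I(W)}{\theta\,\Leb(W)}.
\]
\end{thm}

\subsection{History and discussion}
The closest earlier work is \cite{Gold}, together with Dembin's adaptation of it to the anchored isoperimetric profile \cite{Dembin}. Both use the methods developed for the Wulff construction in percolation \cite{Cerf}, and both have three substantial parts:
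\begin{enumerate}
\item deviation estimates for minimal cutsets, and the gluing of such cutsets along the faces of a polytope;
\item the replacement of the boundary of a minimizer by contours of controlled size, through a renormalization scheme of Zhang;
\item a covering of the reduced boundary of a continuum set by small balls, with a surgery in each ball that produces a cutset.
\end{enumerate}
None of these appears here. They are replaced, respectively, by the coarea formula for one test function, a double count, and a summation by parts. The main observation is that \eqref{eq:energy} is a supremum over vector fields, and that each such field can be imitated by a flow on $\Cl_\infty$. One flow bounds $|\ob H|$ from below for all $H$ at once, so we never examine the geometry of $\ob H$.

Several of our ideas come from elsewhere. In periodic media, convex cell formulas for surface tensions and their dual forms are due to Chambolle and Thouroude \cite{CT} and, on lattices, to Chambolle and Kreutz \cite{CK}. The duality between stationary gradients and divergence-free fields, and the use of slowly modulated test fields, are classical in homogenization \cite{JKO}. Krishnan \cite{Krishnan} gave a cell formula for the time constant of first passage percolation, and Cerf and Th\'eret \cite{CeTh} studied continuum limits of flows together with their dual cutsets.

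Our division into compactness, a lower bound and an upper bound is the usual one in $\Gamma$-convergence, which Braides and Piatnitski \cite{BP} applied to the open edge boundary in their work on dilute spin systems. Lemma \ref{lem:ribbon} is a standard estimate on disjoint crossings, in the manner of Chayes and Chayes \cite{CC} and Th\'eret \cite{Theret}. From \cite{Gold} we keep the use of local uniqueness at an intermediate scale, the proof that $W\subset[-1,1]^d$, and the final appeal to Taylor's theorem.

We use no result of \cite{Gold} or \cite{Dembin}, and no isoperimetric inequality for $\Cl_\infty$. The classical results we rely on are stated in Appendix \ref{sec:tools}.

\subsection{Outline}
Section \ref{sec:notation} fixes notation. Section \ref{sec:norm} gives a variational formula for $\beta_{p,d}$ and constructs the flows. Section \ref{sec:upper} bounds $\Chee$ from above. Section \ref{sec:coarse} shows that sets with $|\ob H|/|H|=O(1/n)$ have subsequential scaling limits of positive volume. Section \ref{sec:lower} bounds the surface energy of these limits and proves both theorems.

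\subsection{Open problems}
The arguments of \cite{Gold,Dembin} also produce stretched exponential bounds on the probability of deviations. Ours uses the ergodic theorem and gives only the almost sure statements. It would be interesting to make Lemma \ref{lem:flow} quantitative. Like \cite{Gold}, we do not address uniform convergence of the minimizers when $d\ge3$.

\section{\textbf{Definitions and notation}}\label{sec:notation}

\subsection{Boxes, gradients, flows}
Let $\Lambda(x,r):=\{y\in\Z^d:|y-x|_\infty\le r\}$. The \emph{boundary} of this box is the set where $|y-x|_\infty=r$. Two vertices are \emph{joined} if an open path connects them. For $u:\Z^d\to\R$ and $f:\Z^d\to\R^d$, put
\[
D_iu(x):=u(x+e_i)-u(x),\qquad \dv f(x):=\sum_{i=1}^d\big(f_i(x)-f_i(x-e_i)\big).
\]
We regard $f_i(x)$ as the flow from $x$ to $x+e_i$. Then $\sum_{x\in A}\dv f(x)$ is the net flow out of a finite set $A$.

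A random variable $g$ is identified with the stationary field $g(x):=g(\tau_x\omega)$, where $(\tau_x\omega)_e:=\omega_{e+x}$. In this way $D=(D_1,\dots,D_d)$ and $\dv$ act on random variables and random vectors. We use in particular
\[
\rho:=\1\{0\in\Cl_\infty\},\qquad \omega_i:=\1\{\text{the edge }\{0,e_i\}\text{ is open}\},\qquad a_i:=\rho\,\omega_i.
\]
Thus $a_i(x)=1$ exactly when $\{x,x+e_i\}$ is an open edge of $\Cl_\infty$.

Throughout, $\eta_\delta$ is a smooth probability density on $\R^d$ supported in the ball of radius $\delta$ about the origin.

\subsection{Convergence of subgraphs}
Integer parts of vectors are taken coordinatewise. Let $H_n\subset\Cl_n$ be given for infinitely many $n$, and let $F\subset[-1,1]^d$ be Borel. We write $H_n\to F$ if, along these $n$,
\begin{equation}\label{eq:conv}
\int_{\R^d}\big|\1_{H_n}(\fl{ny})-\1_F(y)\,\rho(\fl{ny})\big|\,dy\longrightarrow0.
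\end{equation}

Let $g$ be a bounded random variable, and work on the almost sure event given by the ergodic theorem (Theorem \ref{thm:erg}) for $g$. Let $\psi$ be a continuous function of compact support, or the indicator of a convex body. Since $\psi(\fl{n\,\cdot}/n)\to\psi$ in $L^1$,
\begin{equation}\label{eq:erg1}
n^{-d}\sum_{x\in\Z^d}\psi(x/n)\,g(x)\longrightarrow\E[g]\int\psi.
\end{equation}
If moreover $g=\rho g$, then on the same event, whenever $H_n\to F$,
\begin{equation}\label{eq:erg2}
n^{-d}\sum_{x\in H_n}\psi(x/n)\,g(x)=\int_F\psi(y)\,g(\fl{ny})\,dy+o(1)\longrightarrow\E[g]\int_F\psi.
\end{equation}
In particular $n^{-d}|\Cl_n|\to2^d\theta$, and $H_n\to F$ implies $n^{-d}|H_n|\to\theta\Leb(F)$.

\section{\textbf{The norm $\beta_{p,d}$ and stationary flows}}\label{sec:norm}

\subsection{A cell formula and its dual}
For an integrable random vector $X$, set $\|X\|:=\E\sum_ia_i|X_i|$. Define
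\begin{equation}\label{eq:cell}
\beta(v):=\inf\big\{\|v+D\phi\|:\phi\text{ a bounded random variable}\big\},\qquad v\in\R^d.
\end{equation}
As the quotient of a seminorm by a subspace, $\beta$ is a seminorm. Taking $\phi=0$ gives $\beta(v)\le|v|_1$.

\begin{lem}\label{lem:flow}
Suppose that $\xi\cdot v\le\beta(v)$ for all $v\in\R^d$. Then there is a random vector $f$ with $\E f=\xi$ such that, almost surely, $\dv f=0$ and $|f_i|\le a_i$ for all $i$.
\end{lem}

\begin{proof}
On the space of random vectors $X=v+D\phi$, the linear form $X\mapsto\xi\cdot\E X=\xi\cdot v$ is dominated by $\|X\|$. By the Hahn--Banach theorem it extends to $L^1(\prob;\R^d)$ with the same bound. The extension is $X\mapsto\E[f\cdot X]$ for some bounded $f$, and the bound forces $|f_i|\le a_i$. Taking $X$ constant gives $\E f=\xi$. Taking $X=D\phi$ and using stationarity gives
\[
0=\E[f\cdot D\phi]=-\E[\phi\,\dv f]
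\]
for every bounded $\phi$, so $\dv f=0$.
\end{proof}

\subsection{Comparison with cutsets}
We now check that \eqref{eq:cell} is the surface tension of Section \ref{sec:results}.

\begin{prop}\label{prop:same}
For every unit vector $v$ and every choice of $Q$, the limit \eqref{eq:flowconst} exists and equals $\beta(v)$.
\end{prop}

\begin{proof}
Both bounds use that, for fixed $T$, only $O(n^{d-2})$ vertices $x\in\partial_*Q_n$ satisfy $|x\cdot v|\le T$.

\emph{Lower bound.} Choose a linear form $\xi$ dominated by $\beta$ with $\xi\cdot v=\beta(v)$, and take $f$ from Lemma \ref{lem:flow}. For $A\subset Q_n$, let $J(A)$ be the net flow from $A$ to $Q_n\setminus A$. Since $\dv f=0$, this is also the net flow from $\Z^d\setminus Q_n$ to $A$. Hence
\[
|J(A)-J(A')|\le2d\,\big|(A\triangle A')\cap\partial_*Q_n\big|.
\]
Fix an optimal cutset, and let $A$ be the set of vertices reachable from the lower hemisphere by paths in $Q_n$ that avoid it. Let $A':=\{x\in Q_n:x\cdot v<0\}$. The sets $A$ and $A'$ agree on both hemispheres, so
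\[
\X_n(v)\ge J(A)\ge J(A')-O(n^{d-2}).
\]
The projection of $nQ\cap v^\perp$ along $e_i$ has area $|v_i|(2n)^{d-1}$. Up to $O(n^{d-2})$, this is the number of edges parallel to $e_i$ between $A'$ and $Q_n\setminus A'$. Each of them contributes $\operatorname{sgn}(v_i)\xi_i$ to $\E J(A')$. Therefore $\E\,\X_n(v)\ge(2n)^{d-1}\beta(v)-O(n^{d-2})$.

\emph{Upper bound.} Given $\e>0$, choose a bounded $\phi$ with $\|v+D\phi\|<\beta(v)+\e$. Redefine $\phi$ on the event that the cluster of the origin is finite: let it be the scalar product of $v$ with the barycenter of this cluster if the cluster has at most $R$ vertices, and $0$ otherwise. Then $w(x):=v\cdot x+\phi(x)$ is constant on each cluster with at most $R$ vertices. The probability that the origin lies in a larger finite cluster tends to $0$ as $R\to\infty$. So for large $R$,
\begin{equation}\label{eq:alledges}
\E\sum_i\omega_i|v_i+D_i\phi|\le\beta(v)+\e.
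\end{equation}

Let $M:=\|\phi\|_\infty+1$, fix $T>0$, and put $\Sigma:=\{x\in Q_n:|x\cdot v|\le T+M\}$. For $|t|\le T$, consider the edges of $Q_n$ with exactly one endpoint in $\{w>t\}$. Their endpoints lie in $\Sigma$. Together with the $O(n^{d-2})$ edges touching $\Sigma\cap\partial_*Q_n$, they separate the hemispheres. Integrating over $t\in[-T,T]$ gives
\[
2T\,\X_n(v)\le\sum_{x\in\Sigma}\sum_i\omega_i(x)\,|v_i+D_i\phi(x)|+O(n^{d-2}).
\]
Take expectations, and use \eqref{eq:alledges} with $|\Sigma|\le2(T+M+\sqrt d)(2n+2\sqrt d)^{d-1}$. Letting $n\to\infty$, then $T\to\infty$, then $\e\to0$ yields $\limsup_n(2n)^{1-d}\,\E\,\X_n(v)\le\beta(v)$.
\end{proof}

From now on $\beta=\beta_{p,d}$, and Lemma \ref{lem:flow} applies to every $\xi\in\hW$. We prove that $\beta$ is non-degenerate in Lemma \ref{lem:norm}, and do not use this before then.

\section{\textbf{Upper bounds on $\Chee$}}\label{sec:upper}

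Our competitors in \eqref{eq:chee} are the level sets of a smooth function, corrected at the lattice scale by near-minimizers of \eqref{eq:cell}.

\begin{prop}\label{prop:upper}
Let $K\subset[-1,1]^d$ be a convex body with $\Leb(K)<2^d/d!$. Let $u\ge0$ be a non-zero smooth function supported in the interior of $K$. Almost surely,
\[
\limsup_{n\to\infty}n\,\Chee\le\frac{\int\beta(\nabla u)}{\theta\int u}.
\]
\end{prop}

\begin{proof}
Fix $\e>0$. Choose finitely many smooth $\psi_j\ge0$ supported in $K$, whose sum is at most $1$ everywhere and equals $1$ on the support of $u$. Take their supports so small that $|\nabla u-v^j|_1\le\e$ on the support of $\psi_j$, for some $v^j\in\R^d$. Choose bounded $\phi_j$ with $\|v^j+D\phi_j\|\le\beta(v^j)+\e$, and define
\[
u_n(x):=u(x/n)+\frac1n\sum_j\psi_j(x/n)\,\phi_j(x),\qquad x\in\Z^d.
\]
For $t>0$, the set $L_t:=\{x\in\Cl_\infty:u_n(x)>t\}$ lies in $\Cl_\infty\cap nK$. By \eqref{eq:erg1}, the latter set has at most $|\Cl_n|/d!$ vertices for large $n$. Then $\Chee|L_t|\le|\ob L_t|$ for all $t>0$, and integrating over $t$ gives
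\begin{equation}\label{eq:coarea}
n\,\Chee\cdot n^{-d}\sum_x\rho(x)\,u_n(x)\le n^{-d}\sum_{x,i}a_i(x)\,|nD_iu_n(x)|.
\end{equation}
The second factor on the left tends to $\theta\int u$. On the right only $O(n^d)$ terms are non-zero, and uniformly in $x$,
\[
nD_iu_n(x)=\sum_j\psi_j(x/n)\big(\partial_iu(x/n)+D_i\phi_j(x)\big)+O(1/n).
\]
By \eqref{eq:erg1}, the upper limit of the right side of \eqref{eq:coarea} is therefore at most
\[
\sum_j\big(\|v^j+D\phi_j\|+\e\big)\int\psi_j\le\int\beta(\nabla u)+3\e\,\Leb(K).
\]
Let $\e\to0$ along a sequence.
\end{proof}

\section{\textbf{Coarse graining and compactness}}\label{sec:coarse}

We thicken a set $H\subset\Cl_n$ slightly, and bound in terms of $|\ob H|$ how much the thickened set changes under translation. The Kolmogorov--Riesz criterion then gives compactness, without any bound on the perimeter of the thickened set.

\subsection{Crossings of ribbons}
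Let $U(x,r)$ be the \emph{local uniqueness} event: any two vertices of $\Lambda(x,r)$ that are joined to the boundary of $\Lambda(x,2r)$ are joined to each other within $\Lambda(x,2r)$.

Given an integer $k\ge1$, call $y\in\Z^d$ \emph{good} if $U(y,2k)$ occurs and some vertex of $\Lambda(y,k)$ is joined to the boundary of $\Lambda(y,5k)$. In that case choose such a vertex and call it $y^*$. Otherwise call $y$ \emph{bad}. The definition gives at once:
\begin{equation}\label{eq:link}
\text{if $y,z$ are good and $|y-z|_\infty\le k$, then $y^*$ and $z^*$ are joined within $\Lambda(y,4k)$.}
\end{equation}
Whether $y$ is good depends only on the edges of $\Lambda(y,5k)$. The probability $q$ that $y$ is bad tends to $0$ as $k\to\infty$, by Theorem \ref{thm:unique} and because $\Lambda(y,k)$ meets $\Cl_\infty$ with probability tending to $1$. Fix $k=k(p,d)$ so that $16\,q^{1/242}\le e^{-1}$, and set
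\[
\ell:=\lceil(\log n)^2\rceil,\qquad r:=2k\ell.
\]

For $x\in\Z^d$, a direction $i$ and an integer $t\ge4r$, define the \emph{ribbon}
\[
R_{i,t}(x):=\big\{x+k(se_i+s'e_{i+1}):\ s,s'\in\Z,\ 0\le s\le t/k,\ 1\le s'\le\ell\big\},
\]
where $e_{d+1}:=e_1$. Through the coordinates $(s,s')$ we view it as a rectangle in $\Z^2$. A \emph{crossing} is a nearest-neighbor path of good sites in this rectangle from the first column to the last.

\begin{lem}\label{lem:ribbon}
Almost surely, the following holds for all large $n$. For every $x\in\Lambda(0,2n)$, every $i$ and every $t\in[4r,4n]$, the event $U(x,r)$ occurs and $R_{i,t}(x)$ has at least $\ell/2$ vertex-disjoint crossings.
\end{lem}

\begin{proof}
Suppose a ribbon has fewer. By Menger's theorem, some set $S$ of fewer than $\ell/2$ sites meets every crossing. By planar duality, the bottom row is connected to the top row by a self-avoiding path, with diagonal steps allowed, each of whose sites is bad or in $S$.

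At least $\ell/2$ of the first $\ell$ sites of this path are bad. At least $\ell/242$ of those share the same value of $(s,s')$ modulo $11$, and sites sharing this value are bad independently. Sum over the starting point, the steps of the path, and the subset of sites. The probability that the ribbon has too few crossings is then at most
\[
(4n+1)\,8^\ell\,2^\ell\,q^{\ell/242}\le(4n+1)\,e^{-\ell}.
\]
Theorem \ref{thm:unique} gives $\prob(U(x,r)^c)\le c_1e^{-c_2r}$. There are only polynomially many triples $(x,i,t)$, so the Borel--Cantelli lemma applies.
\end{proof}

\subsection{A translation estimate}

\begin{prop}\label{prop:translate}
There is $C=C(p,d)$ such that, almost surely, the following holds for all large $n$. For every $H\subset\Cl_n$, the set $P:=\bigcup_{x\in H}\Lambda(x,r)$ satisfies
\begin{align}
|(P\cap\Cl_\infty)\setminus H|&\le C\,r^d\,|\ob H|,\label{eq:close}\\
|P\triangle(P+z)|&\le C\,(|z|_1+r^d)\,|\ob H|\qquad\text{for all }z\in\Lambda(0,3n).\label{eq:translate}
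\end{align}
\end{prop}

\begin{proof}
Take $n$ so large that Lemma \ref{lem:ribbon} applies and $2r<n$. Let $N_s$ be the set of $y$ for which $\Lambda(y,s)$ contains an edge of $\ob H$, so that $|N_s|\le(2s+1)^d|\ob H|$. We claim:
\begin{equation}\label{eq:pure}
\begin{gathered}
\text{if $x\in P\setminus N_{2r}$, then every vertex of $\Lambda(x,r)$}\\
\text{joined to the boundary of $\Lambda(x,2r)$ lies in $H$.}
\end{gathered}
\end{equation}
Indeed, $\Lambda(x,r)$ contains a vertex of $H\subset\Cl_\infty$. By $U(x,r)$, it is joined within $\Lambda(x,2r)$ to the vertex in question, and an open path in that box cannot leave $H$. Applying \eqref{eq:pure} to the vertex $x$ itself shows $(P\cap\Cl_\infty)\setminus H\subset N_{2r}$, which proves \eqref{eq:close}.

Now fix $i$ and $t\in[4r,4n]$. Suppose that $x\in P\setminus N_{2r}$ and $x+te_i\notin P$, and let $y_0,\dots,y_m$ be a crossing of $R_{i,t}(x)$. By \eqref{eq:link}, an open path inside $\bigcup_j\Lambda(y_j,4k)$ runs from $y_0^*\in\Lambda(x,r)$ to $y_m^*\in\Lambda(x+te_i,r)$. This path exits $\Lambda(x,2r)$, so it starts in $H$ by \eqref{eq:pure}. It ends outside $H$, because $x+te_i\notin P$. It therefore uses an edge of $\ob H$, and some $y_j$ lies in $N_{4k}$.

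By Lemma \ref{lem:ribbon}, the ribbon $R_{i,t}(x)$ thus contains at least $\ell/2$ sites of $N_{4k}$. A given site belongs to $R_{i,t}(x)$ for at most $(t+1)\ell$ values of $x$. So there are at most $2(t+1)|N_{4k}|$ points $x$ as above, and
\[
|P\triangle(P-te_i)|=2\,|P\setminus(P-te_i)|\le2|N_{2r}|+4(t+1)|N_{4k}|.
\]
The function $z\mapsto|P\triangle(P+z)|$ is even and subadditive. We handle $0\le t<4r$ by writing $t=(t+4r)-4r$, and then sum over coordinates to obtain \eqref{eq:translate}.
\end{proof}

The sets $P$ and $P+3ne_1$ are disjoint, so \eqref{eq:translate} gives $2|H|\le C(3n+r^d)|\ob H|$. Hence, almost surely,
\begin{equation}\label{eq:positive}
\liminf_{n\to\infty}n\,\Chee>0.
\end{equation}

\begin{coro}\label{cor:compact}
Almost surely, the following holds. Let non-empty sets $H_n\subset\Cl_n$ be given for infinitely many $n$, with $n|\ob H_n|/|H_n|$ bounded. Then along a subsequence, $H_n\to F$ for some Borel set $F\subset[-1,1]^d$ with $\Leb(F)>0$.
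\end{coro}

\begin{proof}
Let $P_n$ be the thickening of $H_n$ from Proposition \ref{prop:translate}. Put $\chi_n(y):=\1_{P_n}(\fl{ny})$ and $m_n:=\int\chi_n$. Since $H_n\subset P_n$, we have $|\ob H_n|=O(n^{d-1}m_n)$.

Let $|h|_1\le1$. As $y$ varies, $\fl{n(y+h)}-\fl{ny}$ takes at most $2^d$ values $z$, each with $|z|_1\le n|h|_1+d$. So \eqref{eq:translate} shows that the probability densities $w_n:=\chi_n/m_n$ satisfy
\[
\|w_n(\cdot+h)-w_n\|_{L^1}\le C'\big(|h|_1+r^d/n\big)
\]
for large $n$, with $C'$ independent of $n$ and $h$. By Theorem \ref{thm:KR}, along a subsequence $w_n\to w$ in $L^1$. We may also assume $m_n\to m$.

If $m$ were $0$, then $w_n$ would tend to $0$ in measure, contradicting $\int w=1$. Thus $m>0$. The indicators $\chi_n$ converge in $L^1$ to $mw$, which must be the indicator of a set $F\subset[-1,1]^d$ of measure $m$. By \eqref{eq:close}, the integral in \eqref{eq:conv} is at most $\|\chi_n-\1_F\|_{L^1}+O(r^d/n)$, so $H_n\to F$.
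\end{proof}

\section{\textbf{Lower bounds and main results}}\label{sec:lower}

\subsection{The Wulff crystal}

\begin{lem}\label{lem:norm}
The seminorm $\beta$ is a norm, and $W\subset[-1,1]^d$. Almost surely,
\begin{equation}\label{eq:upper}
\limsup_{n\to\infty}n\,\Chee\le\frac{\I(W)}{\theta\,\Leb(W)}.
\end{equation}
\end{lem}

\begin{proof}
By Proposition \ref{prop:same}, $\beta$ is invariant under permutations and sign changes of the coordinates. With $b:=\beta(e_1)$, convexity then gives $b|v|_\infty\le\beta(v)\le b|v|_1$. If $b$ were $0$, Proposition \ref{prop:upper} would contradict \eqref{eq:positive}. So $\beta$ is a norm.

The same bounds give $cB_1\subset W\subset cB_\infty$ for some $c>0$, where $B_1$ and $B_\infty$ are the unit balls of $|\cdot|_1$ and $|\cdot|_\infty$. Since $\Leb(B_1)=2^d/d!=\Leb(W)$, we have $c\le1$.

For $0<s<s'<1$ and small $\delta$, apply Proposition \ref{prop:upper} with $K=s'W$ and $u=\eta_\delta*\1_{sW}$. Here $\int u=s^d\Leb(W)$ and
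\[
\nabla u(y)=-\int_{\partial(sW)}\eta_\delta(y-z)\,\nu(z)\,d\mathcal H^{d-1}(z).
\]
The triangle inequality for $\beta$ gives $\int\beta(\nabla u)\le\I(sW)=s^{d-1}\I(W)$. Let $s\to1$ along a sequence.
\end{proof}

\subsection{Lower bounds on $|\ob H_n|$}

\begin{prop}\label{prop:lower}
Almost surely, whenever $H_n\to F$,
\[
\liminf_n\,n^{1-d}|\ob H_n|\ge\I(F).
\]
\end{prop}

\begin{proof}
Fix a dense sequence $(\xi^j)$ in $\hW$, and let $f^j$ be the corresponding flows from Lemma \ref{lem:flow}. The random variable $f^j_i(-e_i)$ has mean $\xi^j_i$ and vanishes unless $0\in\Cl_\infty$. We work on the almost sure event that \eqref{eq:erg2} holds for these countably many variables, and that each $f^j$ satisfies the constraints of Lemma \ref{lem:flow} at every vertex.

Take finitely many $\psi_j\in C_c^\infty(\R^d)$ with $\psi_j\ge0$ and $\sum_j\psi_j\le1$, and define
\[
\Theta(x):=\sum_j\psi_j(x/n)\,f^j(x).
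\]
Then $|\Theta_i(x)|\le a_i(x)$, so the net flow of $\Theta$ out of $H_n$ is at most $|\ob H_n|$. Since $\dv f^j=0$,
\begin{align*}
\dv\Theta(x)&=\sum_{i,j}\Big(\psi_j\Big(\frac xn\Big)-\psi_j\Big(\frac{x-e_i}n\Big)\Big)f^j_i(x-e_i)\\
&=\frac1n\sum_{i,j}\partial_i\psi_j(x/n)\,f^j_i(x-e_i)+O(n^{-2}).
\end{align*}
Summing over $x\in H_n$ and using \eqref{eq:erg2}, we obtain
\begin{equation}\label{eq:test}
\liminf_n\,n^{1-d}|\ob H_n|\ge\sum_{i,j}\xi^j_i\int_F\partial_i\psi_j=\int_F\dv\Big(\sum_j\psi_j\,\xi^j\Big).
\end{equation}

Now let $\zeta\in C_c^\infty(\R^d,\hW)$. It is an $L^1$-limit of finite sums $\sigma=\sum_j\1_{A_j}\xi^j$ with disjoint bounded Borel sets $A_j$. The choice $\psi_j=\eta_\delta*\1_{A_j}$ makes the right side of \eqref{eq:test} equal to $\int_F\dv(\eta_\delta*\sigma)$. Letting $\sigma\to\zeta$ and then $\delta\to0$, this tends to $\int_F\dv\zeta$. Take the supremum over $\zeta$.
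\end{proof}

\subsection{Proof of main results}

\begin{proof}[Proof of Theorems \ref{thm:shape} and \ref{thm:chee}]
Fix a configuration for which Corollary \ref{cor:compact}, the bound \eqref{eq:upper}, Proposition \ref{prop:lower} and the ergodic theorem for $\rho$ all hold. For each large $n$, let $G_n\in\mathcal G_n$ attain the maximum in Theorem \ref{thm:shape}. It suffices to show that every subsequence has a further subsequence along which both limits hold.

By \eqref{eq:upper} and Corollary \ref{cor:compact}, we may pass to a further subsequence along which $G_n\to F$, with $\Leb(F)>0$, and $n\Chee$ converges to some $\lambda$. We have $n^{-d}|G_n|\to\theta\Leb(F)$, so the constraint $|G_n|\le|\Cl_n|/d!$ gives $\Leb(F)\le\Leb(W)$. Using in turn \eqref{eq:upper}, Proposition \ref{prop:lower} and Theorem \ref{thm:taylor},
\[
\frac{\I(W)}{\Leb(W)}\ \ge\ \theta\lambda\ \ge\ \frac{\I(F)}{\Leb(F)}\ \ge\ \frac{\I(W)}{\Leb(W)}\left(\frac{\Leb(W)}{\Leb(F)}\right)^{1/d}\ \ge\ \frac{\I(W)}{\Leb(W)}.
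\]
All of these are therefore equalities. This identifies $\lambda$ and proves Theorem \ref{thm:chee}.

It also shows that $\Leb(F)=\Leb(W)$ and that $F$ attains equality in Theorem \ref{thm:taylor}. So $F=y_0+W$ for some $y_0\in\R^d$, after a change on a null set. Since $\partial F$ is null, replacing $\1_F(y)$ by $\1_F(\fl{ny}/n)$ changes the integral in \eqref{eq:conv} by $o(1)$. Thus
\[
n^{-d}\,\big|G_n\triangle\big(\Cl_\infty\cap(ny_0+nW)\big)\big|\longrightarrow0.
\]
As $G_n\subset\Cl_n$, replacing $\Cl_\infty$ by $\Cl_n$ does not enlarge this symmetric difference. This proves Theorem \ref{thm:shape}.
\end{proof}

\appendix

\section{\textbf{Tools from percolation, analysis and geometry}}\label{sec:tools}

\begin{thm}[Local uniqueness; {\cite[Lemma 7.89]{Grimmett}}]\label{thm:unique}
Let $d\ge2$ and $p>p_c(d)$, and let $U(x,r)$ be the event defined in Section \ref{sec:coarse}. There are $c_1,c_2>0$, depending on $p$ and $d$, such that $\prob(U(0,r)^c)\le c_1e^{-c_2r}$ for all integers $r\ge1$.
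\end{thm}

The cited lemma, a consequence of the Grimmett--Marstrand theorem, treats one pair of vertices of $\Lambda(0,r)$; we have summed over pairs. For $d=2$, it is enough to note that the failure of $U(0,r)$ forces a path of the subcritical dual percolation across the annulus.

\begin{thm}[Ergodic theorem; {\cite[Chapter 6]{Krengel}}]\label{thm:erg}
Let $g$ be a bounded random variable. Almost surely, for all $\psi\in L^1(\R^d)$,
\[
\int\psi(y)\,g(\fl{ny})\,dy\longrightarrow\E[g]\int\psi.
\]
\end{thm}

The usual statement is the case where $\psi$ is the indicator of a box with a corner at the origin. The indicators of countably many such boxes span a dense subspace of $L^1(\R^d)$, which gives the form above.

\begin{thm}[Kolmogorov--Riesz; {\cite[Theorem 4.26]{Brezis}}]\label{thm:KR}
Let $(w_n)$ be a bounded sequence in $L^1(\R^d)$, supported in a common compact set. Suppose that $\|w_n(\cdot+h)-w_n\|_{L^1}\le C|h|_1+\delta_n$ whenever $|h|_1\le1$, where $\delta_n\to0$. Then $(w_n)$ has a subsequence converging in $L^1$.
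\end{thm}

The usual hypothesis, that $\sup_n\|w_n(\cdot+h)-w_n\|_{L^1}\to0$ as $h\to0$, follows from ours because it holds automatically for any finite set of indices $n$.

\begin{thm}[Taylor \cite{Taylor}; see also \cite{FM}]\label{thm:taylor}
Let $\I$ be the surface energy \eqref{eq:energy} of a norm, and let $W$ be a dilate of its unit Wulff crystal. Every Borel set $F$ with $0<\Leb(F)<\infty$ satisfies
\[
\I(F)\ge\I(W)\left(\frac{\Leb(F)}{\Leb(W)}\right)^{(d-1)/d}.
\]
Equality holds only if $F$ is, up to a null set, a translate of a dilate of $W$.
\end{thm}

\begin{thebibliography}{99}

\bibitem{BLPR} M. Biskup, O. Louidor, E. B. Procaccia and R. Rosenthal. Isoperimetry in two-dimensional percolation. \emph{Comm. Pure Appl. Math.} 68 (2015). arXiv:1211.0745.

\bibitem{BP} A. Braides and A. Piatnitski. Variational problems with percolation: dilute spin systems at zero temperature. \emph{J. Stat. Phys.} 149 (2012), 846--864.

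\bibitem{Brezis} H. Brezis. \emph{Functional Analysis, Sobolev Spaces and Partial Differential Equations}. Springer, 2011.

\bibitem{Cerf} R. Cerf. \emph{The Wulff Crystal in Ising and Percolation Models}. Lecture Notes in Mathematics 1878. Springer, 2006.

\bibitem{CeTh} R. Cerf and M. Th\'eret. Maximal stream and minimal cutset for first passage percolation through a domain of $\R^d$. \emph{Ann. Probab.} 42 (2014). arXiv:1201.4921.

\bibitem{CK} A. Chambolle and L. Kreutz. Crystallinity of the homogenized energy density of periodic lattice systems. \emph{Multiscale Model. Simul.} 21 (2023). arXiv:2106.08111.

\bibitem{CT} A. Chambolle and G. Thouroude. Homogenization of interfacial energies and construction of plane-like minimizers in periodic media through a cell problem. \emph{Netw. Heterog. Media} 4 (2009), 127--152.

\bibitem{CC} J. T. Chayes and L. Chayes. Bulk transport properties and exponent inequalities for random resistor and flow networks. \emph{Comm. Math. Phys.} 105 (1986), 133--152.

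\bibitem{Dembin} B. Dembin. Existence of the anchored isoperimetric profile in supercritical bond percolation in dimension two and higher. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 17 (2020), 205--252.

\bibitem{Gold} J. Gold. Isoperimetry in supercritical bond percolation in dimensions three and higher. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 54 (2018). arXiv:1602.05598.

\bibitem{Grimmett} G. Grimmett. \emph{Percolation}. Second edition. Springer, 1999.

\bibitem{FM} I. Fonseca and S. M\"uller. A uniqueness proof for the Wulff theorem. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 119 (1991), 125--136.

\bibitem{JKO} V. V. Jikov, S. M. Kozlov and O. A. Oleinik. \emph{Homogenization of Differential Operators and Integral Functionals}. Springer, 1994.

\bibitem{Krengel} U. Krengel. \emph{Ergodic Theorems}. De Gruyter, 1985.

\bibitem{Krishnan} A. Krishnan. Variational formula for the time constant of first-passage percolation. \emph{Comm. Pure Appl. Math.} 69 (2016), 1984--2012.

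\bibitem{Taylor} J. E. Taylor. Crystalline variational problems. \emph{Bull. Amer. Math. Soc.} 84 (1978), 568--588.

\bibitem{Theret} M. Th\'eret. On the small maximal flows in first passage percolation. \emph{Ann. Fac. Sci. Toulouse Math.} 17 (2008). arXiv:math/0607252.

\end{thebibliography}

\end{document}
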